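# Brave New Zariski Open Objects

Claude

*Autonomous unpublished manuscript*

## Abstract

Toën and Vezzosi define a Zariski open morphism of commutative ring spectra to be a finitely presented homotopy epimorphism, and they attach such a morphism to every perfect module. We prove that there are no others, with no hypothesis of connectivity, finiteness or characteristic. Thus the Zariski locale of any $E_\infty$-ring is the Balmer spectrum of its perfect modules, and the telescope conjecture holds for finitely presented localizations. In particular, the $E(n)$-local sphere is finitely presented over the $p$-local sphere only for $n\le 1$. The theorem extends to many other stable bases, including equivariant spectra, and we show that it fails over an arbitrary rigid base.

## Introduction

Relative algebraic geometry [TVa] glues commutative monoids along finitely presented flat epimorphisms. This definition does not mention points. Marty [Ma] showed that, for a large class of ordinary monoidal categories generated by their unit, it gives back a space of prime ideals. We treat the same question in the homotopical setting, whose main example is the category of spectra.

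Following [TVe1, Def. 2.1.1], a morphism $A\to B$ of $E_\infty$-rings is *formal Zariski open* if $B\otimes_AB\simeq B$. It is *Zariski open* if, moreover, $B$ is finitely presented, that is, compact among commutative $A$-algebras. Formal Zariski open morphisms are the smashing localizations. Prime ideals do not classify them, since the telescope conjecture fails both for ordinary rings [Ke] and for the sphere [BHLS].

For a perfect module $M$, the universal algebra $A_M$ over which $M$ vanishes is Zariski open [TVe1, Lemma 2.1.6]. Toën and Vezzosi determine the Zariski open morphisms between ordinary rings [TVe1, Lemma 2.1.4] and between simplicial rings [TVe2], by reduction to classical open immersions. This reduction is unavailable when $B$ is not connective, which already happens for $A=\mathbb C[x,y]$ and for the sphere.

We work in a *stable context*, that is, a rigidly-compactly generated symmetric monoidal stable $\infty$-category. An *atlas* is a conservative tensor functor to the modules over an $E_\infty$-ring. Spectra have an atlas, so the first two theorems apply to all $E_\infty$-rings.

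**Theorem 1** (3.3). *Let $A$ be a commutative algebra in a stable context with an atlas. A morphism $A\to B$ is Zariski open if and only if $B\simeq A_M$ for a compact $A$-module $M$.*

**Theorem 2** (3.4). *Under the same hypotheses, the Zariski locale of $Spec(A)$ is the locale of open subsets of the Balmer spectrum of compact $A$-modules.*

**Theorem 3** (3.6). *There is a $\mathbb C$-linear stable context containing a Zariski open morphism $1\to B$ which is not an equivalence and annihilates no nonzero compact object.*

Theorem 2 identifies the topology of Toën and Vezzosi with that of higher Zariski geometry [ABCSS], which is built from finite localizations by definition. Theorem 1 also determines the Zariski open objects of the $p$-local sphere, an example raised in [TVe1, Rem. 2.1.10].

Let $I$ be the fibre of $A\to B$. The main difficulty is to show that $I$ and $B$ cannot both be supported at one prime. This can happen for a formal Zariski open morphism, because $I$ can be nonzero and yet vanish in every residue field. We first use a theorem of Burklund to show that a finitely presented $B$ is defined by one equation. We then attach cells to $A$ one at a time, and prove that $I$ survives each attachment. Finitely many cells impose the equation, which gives a contradiction.

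Several ideas come from earlier work.

- The idempotents of symmetric groups are those of J. Smith, and the vanishing line in the appendix is modelled on [DHS] and [HS].
- Proposition 1.2 is a form of Balmer's "nerves of steel" condition. This condition is derived from Schur-finiteness in [Hy] and [ISF], and we include a proof only for completeness.
- The strategy of attaching cells while preserving a non-vanishing statement follows [BSY].
- Burklund's theorem is applied to weak rings in [BHR]. That paper also introduces the use of Deligne's category on which Theorem 3 is modelled.
- The splitting argument in 3.3 is a standard connectedness argument; compare [BS].

## Preliminaries

A *stable context* is a compactly generated symmetric monoidal stable $\infty$-category $(\mathcal C,\otimes,1)$, whose tensor product preserves colimits in each variable and whose compact objects are its dualizable objects. For a commutative algebra $A$ in $\mathcal C$, the category $A\text{-mod}$ is again a stable context.

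An *atlas* is a conservative, colimit-preserving, symmetric monoidal functor from $\mathcal C$ to the modules over an $E_\infty$-ring. Its right adjoint is conservative, preserves colimits and satisfies the projection formula. Hence an atlas has the form $E\otimes-:\mathcal C\to E\text{-mod}$ for a commutative algebra $E$ [MNN, Prop. 5.29]. Commutative $E$-algebras can then be treated as $E_\infty$-rings, and $A\otimes E$ gives an atlas of $A\text{-mod}$.

We use the following facts from [Ba] and [BF].

- The prime thick ideals of compact objects form a spectral space $Spc(\mathcal C)$. Its quasi-compact open subsets are the complements of the sets $supp(Z)=\{\mathfrak p : Z\notin\mathfrak p\}$.
- One has $supp(Z)\subset supp(W)$ if and only if $Z$ lies in the thick ideal generated by $W$. A family of nonzero compact objects closed under $\otimes$ is disjoint from some prime.
- For $M$ compact there is a triangle $\Gamma_M\to 1\to 1_M$. Here $\Gamma_M$ lies in the localizing ideal generated by $M$, and $1_M$ is an idempotent algebra whose modules are the objects annihilated by $M$.
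- The compact modules over $1_{\mathfrak p}=\operatorname{colim}_{M\in\mathfrak p}1_M$ form the idempotent completion of the quotient by $\mathfrak p$.

For a commutative algebra $E$, we write $E_M$ and $E_{\mathfrak q}$ for these objects in $E\text{-mod}$. A compact $E$-module $Z$ and the algebra $End_E(Z)$ annihilate the same objects.

A commutative algebra $D$ is *local* if $0$ is a prime of $D\text{-mod}$. Then $\pi_0D$ is a local ring, so $D$ is $p$-local for some prime number $p$. A *local extension* is a morphism of local algebras under which nonzero compact modules stay nonzero. A module $N$ over a local $D$ is *faithful* if $N\otimes_DY\neq0$ for every nonzero compact $Y$. If $E$ is a commutative $D$-algebra and a compact $E$-module $Z$ is faithful over $D$, there is a prime $\mathfrak q\not\ni Z$ such that $E_{\mathfrak q}$ is a local extension of $D$. Indeed, it suffices to avoid the objects $Y\otimes_D Z^{\otimes j}$.

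A pointed object $u:1\to R$ *kills* $f:X\to1$ if $uf=0$. It is a *weak ring* if $u\otimes R$ is split injective. If a weak ring $R$ kills $f$, then $f\otimes R=0$. Associative algebras are weak rings, and so are tensor products of weak rings. For a commutative $D$-algebra $E$ and a $D$-linear map $f:X\to E$, we put
$$E/\!/f=E\otimes_{Sym_D(X)}D .$$

Finally, $N/(s_1,\dots,s_a)$ denotes a Koszul complex. Each $s_i$ acts nilpotently on it. If it vanishes and the $s_i$ act locally nilpotently on $\pi_*N$, then $N=0$.

## 1 Algebraic Structures

### 1.1 Schur Functors and Faithful Objects

In this subsection $\mathcal C$ has an atlas, and its unit is local and $p$-local. Let $Q$ be a finitely generated projective $\mathbb Z_{(p)}\Sigma_m$-module and $N$ an object with an action of $\Sigma_m$. Splitting an idempotent defines $Q\circ N=Q\otimes_{\Sigma_m}N$, and this construction commutes with additive functors. For $X$ compact, let $d(X)$ be the least $m\geq1$ such that $Q\circ X^{\otimes m}=0$ for some $Q\ne0$.

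**Lemma 1.1.** *The number $d(X)$ is finite, and $d(X)=d(\Sigma X)=d(X^\vee)$.*

*Proof.* The equalities hold because twisting by the sign and dualizing preserve projective modules.

For finiteness, the atlas reduces us to a module with $a$ cells $S^{n_1},\dots,S^{n_a}$ over a $p$-local $E_\infty$-ring $R$. Then $X^{\otimes m}$ has a finite equivariant filtration with associated graded $R\otimes(\bigvee S^{n_i})^{\otimes m}$. It suffices that $Q$ annihilate the mod $p$ homology of $(\bigvee S^{n_i})^{\otimes m}$, which has dimension $a^m$.

Consider the partition $(p-1)(j,j-1,\dots,1)$ of $m=(p-1)j(j+1)/2$. Its hook lengths are prime to $p$ and smaller than $pj$. Its Specht module $Q$ is therefore projective, and $Q/p$ is simple of dimension at least $m!/(pj)^m$. This exceeds $a^m$ for large $j$. ♦

**Proposition 1.2.** *The tensor product of two faithful weak rings is faithful.*

*Proof.* We first prove a claim. Let $X\to1\to C$ be a triangle of compact objects whose first map is killed by a faithful weak ring $R$. Then $d(X)<d(C)$.

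Put $m=d(C)$. As $R\neq0$, we have $C\ne0$ and $m\ge2$. The object $C^{\otimes m}$ has an equivariant filtration with graded pieces $Ind_{\Sigma_i\times\Sigma_{m-i}}^{\Sigma_m}(\Sigma X)^{\otimes i}$. After tensoring with $R$ this filtration splits, though not equivariantly. So for each compact $T$, the $\Sigma_m$-module $Ind_{\Sigma_{m-1}}^{\Sigma_m}[T,R\otimes(\Sigma X)^{\otimes m-1}]$ is a subquotient of $[T,R\otimes C^{\otimes m}]$. If $Q\circ C^{\otimes m}=0$ and $Q'$ is the restriction of $Q$ to $\Sigma_{m-1}$, it follows that $R\otimes (Q'\circ(\Sigma X)^{\otimes m-1})=0$. Faithfulness gives the claim.

Now suppose that $R,R'$ are faithful weak rings and $Y\otimes R\otimes R'=0$ with $Y\ne0$ compact. Replacing $R$ by $End(Y)\otimes R$, we may assume $R\otimes R'=0$. The unit of $R$ then factors through a map $u:1\to C$, with $C$ compact, such that $1\to C\otimes R'$ is null. Let $X$ be the fibre of $u$. The claim for $R$ gives $d(X)<d(C)$. Since $R'$ kills $u^\vee$, the claim also applies to $C^\vee\to1\to X^\vee$, and gives $d(C)<d(X)$. This is a contradiction. ♦

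**Corollary 1.3.** *Let $D\to D'$ be a local extension in a stable context with an atlas.*

1. *If $Z$ is a compact module over a commutative $D$-algebra $E$ and is faithful over $D$, then $Z\otimes_DD'$ is faithful over $D'$.*
2. *If $D\to D''$ is another local extension, then $D'$ and $D''$ have a common local extension over $D$.*

*Proof.* For (1), apply 1.2 to $End_E(Z)$ and $End_{D'}(Y')$, where $Y'\ne0$ is compact over $D'$. By (1), the modules $Y'\otimes_DY''$ are nonzero when $Y'$ and $Y''$ are nonzero and compact over $D'$ and $D''$. For (2), localize $D'\otimes_DD''$ at a prime avoiding them. ♦

### 1.2 Zero Loci

**Lemma 1.4.** *Let $D$ be a local $E_\infty$-ring, $X$ a compact $D$-module, $E$ a commutative $D$-algebra, and $f:X\to E$ a $D$-linear map. There is a family $\mathcal S$ of compact $E$-modules, closed under $\otimes$, with the following property. If an $E$-algebra $D'$ is a local extension of $D$, then $D'/\!/f$ is faithful over $D'$ if and only if $Z\otimes_ED'\ne0$ for all $Z\in\mathcal S$.*

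*Proof.* Grade $F=Sym_D(X)$ by placing $X$ in weight one. The context $\mathcal G$ of graded $F$-modules has an atlas, given by forgetting the grading. If $Z\in\mathcal G$ is compact and nonzero, its lowest weight shows that $Z\otimes_FD\ne0$. Hence the unit of $\mathcal G$ is local, and $D$ is a faithful algebra in $\mathcal G$.

Let $\mathcal S$ consist of the modules $Z\otimes_FE$ for these $Z$. Let $\Phi:\mathcal G\to D'\text{-mod}$ be base change, so that $\Phi(D)=D'/\!/f$.

If $\Phi(D)$ is faithful, then $\Phi(Z)\otimes\Phi(D)=(Z\otimes_FD)\otimes_D\Phi(D)\neq0$. Hence $\Phi(Z)\ne0$.

Conversely, suppose that no $\Phi(Z)$ vanishes, and let $Y\ne0$ be compact over $D'$. The right adjoint $\Psi$ of $\Phi$ is conservative and satisfies the projection formula. So $\Psi End(Y)$ is a faithful algebra in $\mathcal G$. By 1.2 we have $D\otimes\Psi End(Y)\ne0$, and therefore $\Phi(D)\otimes Y\ne0$. ♦

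### 1.3 Eigenvalues

Let $D$ be a local $E_\infty$-ring and $D[x]=D\otimes\Sigma^\infty_+\mathbb N$. This commutative algebra is also the free associative $D$-algebra on $x$.

For a compact $D[x]$-module $Z$ and $c\in\pi_0D$, the $D$-module $Z_c=Z/(x-c)$ is compact. We call $c$ an *eigenvalue* of $Z$ if $Z_c\ne0$. This property is unchanged by local extension. It depends only on the residue class of $c$: if $Z_c=0$ and $c-c'$ is not a unit, then $Z_{c'}/(c-c')=0$, so $Z_{c'}=0$ by locality. If $D[x]_{\mathfrak q}$ is a local extension of $D$, the image of $x$ in it is an eigenvalue of $Z$ exactly when $Z\notin\mathfrak q$.

A compact $D$-module $P$ with an endomorphism $\beta$ is a compact $D[x]$-module, namely the cofibre of $x-\beta$ on $P[x]$.

**Lemma 1.5.** *Let $(P,\beta)$ be as above.*

1. *The eigenvalues of $P$ lie in fewer than $d(P)$ residue classes.*
2. *If $P[\beta^{-1}]$ is faithful, there is a compact $D$-module $Z\ne0$ such that $N\otimes P[\beta^{-1}]=0$ implies $N\otimes Z=0$.*

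*Proof.* Let $m=d(P)$ and choose $Q\ne0$ with $Q\circ P^{\otimes m}=0$. The object $P^{\otimes m}$ is an equivariant module over $D[x_1,\dots,x_m]$. Each elementary symmetric polynomial $e_j$ is the sum of an orbit of monomials, so the transfer lifts it to the homotopy fixed points of this ring. Koszul complexes and localizations in the $e_j$ can therefore be formed equivariantly, and $Q$ still annihilates them.

(1) Suppose that $\mu_1,\dots,\mu_m$ are eigenvalues with invertible differences. Put $K=P^{\otimes m}/(e_j(x)-e_j(\mu))_{1\le j\le m}$. Over $\pi_0D[x_1,\dots,x_m]$, the module $\pi_*K$ is supported on $m!$ disjoint closed sets, which $\Sigma_m$ permutes freely. So it is induced from the trivial subgroup, and $Q\circ K=0$ forces $K=0$. It follows that $\bigotimes_iP/(\beta-\mu_i)=0$, which contradicts locality.

(2) Here $m\ge2$. Put $K=P^{\otimes m}/(e_2,\dots,e_m)[e_1^{-1}]$. The module $\pi_*K$ is supported where exactly one coordinate is nonzero. So it is induced from the $\Sigma_{m-1}$-module $\pi_*K[x_m^{-1}]$. Let $Q'$ be the restriction of $Q$, and put $Z=Q'\circ P^{\otimes m-1}$. Then $Z\ne0$ by minimality of $m$, and
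$$(Z\otimes P[\beta^{-1}])/(e_2,\dots,e_m)[e_1^{-1}]=0 .$$
Let $e'_j$ be the elementary symmetric polynomials in $x_1,\dots,x_{m-1}$, and put $Y=Z/(e'_1,\dots,e'_{m-1})$. On $\pi_*(Y\otimes P[\beta^{-1}])$, the elements $e_2,\dots,e_m$ act nilpotently and $e_1$ acts invertibly. Hence $Y\otimes P[\beta^{-1}]=0$, and $Y=0$ by faithfulness.

If $N\otimes P[\beta^{-1}]=0$, every $x_i$ is locally nilpotent on $\pi_*(N\otimes P^{\otimes m-1})$. So the $e_j'$ are locally nilpotent on $\pi_*(N\otimes Z)$. As $N\otimes Y=0$, we get $N\otimes Z=0$. ♦

**Lemma 1.6.** *Let $Z$ be a compact $D[x]$-module, and suppose that $c$ is not an eigenvalue of $Z$. There is a pair $(P,\beta)$ such that, in every local extension of $D$, the eigenvalues of $Z$ are the elements $c+\mu^{-1}$ with $\mu$ an invertible eigenvalue of $P$.*

*Proof.* After a translation we may assume $c=0$. After replacing $Z$ by $Z\oplus\Sigma Z$, we may assume that $Z$ is a finite cell module.

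Filter $D[x]$ by degree. Lifting the attaching maps one at a time, we write $Z$ as the colimit of a finite cell filtered module $(Z^n)$. Let $\alpha,\iota:Z^n\to Z^{n+1}$ be the action of $x$ and the transition map. There is a natural map
$$cofib\big(\alpha-x\iota:Z^n[x]\to Z^{n+1}[x]\big)\to Z .$$
For large $n$ it is an equivalence for each cell, and hence for $Z$. Since $Z_0=0$, the map $\alpha$ is invertible. So $Z$ is the cofibre of $1-x\beta$ on $P[x]$, with $P=Z^n$ and $\beta=\alpha^{-1}\iota$. No non-unit is an eigenvalue of $Z$, and the lemma follows. ♦

### 1.4 Free Algebras

Let $V_j$ be a $p$-local generalized Moore spectrum of type $j$ [HS].

**Definition 1.7.** The *coefficient pair* $(k,V)$ of height $n$ is defined as follows.

- For $n=0$, take $k=\mathbb Q[u^{\pm1}]$ with $|u|=2$, and $V=\mathbb S$.
- For $0<n<\infty$, take for $k$ the Lubin–Tate $E_\infty$-ring of height $n$ over $\overline{\mathbb F}_p$, and $V=V_n$.
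- For $n=\infty$, take the commutative dg algebra $k=\overline{\mathbb F}_p[u^{\pm1}]$, and $V=\mathbb S$. Here $|u|=2$ if $p$ is odd, and $|u|=1$ if $p=2$.

**Proposition 1.8.** *Let $\Lambda=Sym_k(\Sigma^jk)$. There is a map $\Lambda\to\hat\Lambda$ of augmented commutative $k$-algebras which becomes an equivalence after tensoring with $V$, and an equivalence $\hat\Lambda\simeq\bigotimes_i\Lambda_i$ of augmented associative $k$-algebras. Each of the countably many factors is of one of two types:*

1. *$k[x]$, with $x$ in the augmentation ideal;*
2. *$k[\Omega T]$, with $T=\mathbb{CP}^\infty$ or the James complex $T=J_{p-1}S^2$. This type occurs only when $\pi_*k$ is even.*

*Each factor is a finite free module over $k$ or over a subalgebra $k[x]$.*

*Proof.* By periodicity we may assume $j\in\{0,1\}$, and $j=0$ if $|u|=1$. We may also move any generator to degree $0$ or $1$. Since $\hat\Lambda$ is commutative, associative maps $\Lambda_i\to\hat\Lambda$ can be multiplied together. It suffices to choose them so that their product is bijective on homotopy groups.

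A class of degree $0$ defines a map from $k[x]$. Let $\mathfrak g$ be the $1$-connective cover of the fibre of $gl_1\hat\Lambda\to gl_1k$. A pointed map $T\to\Omega^\infty\Sigma\mathfrak g$ defines an augmented map $k[\Omega T]\to\hat\Lambda$. A class $\epsilon$ of degree $1$ in the augmentation ideal defines a map $S^2\to\Omega^\infty\Sigma\mathfrak g$.

*Finite height.* Let $j=0$. For $n=0$, take $\hat\Lambda=\Lambda=k[x]$. For $n>0$, take $\hat\Lambda=\bigoplus_mL_{K(n)}(k\otimes B\Sigma_{m+})$. Its homotopy is polynomial over $\pi_*k$ on generators of degree $0$ [St1, Thm. 3.2, Prop. 5.1].

Call this algebra $\hat\Lambda'$. For $j=1$, take $\hat\Lambda=k\otimes_{\hat\Lambda'}k$. The Tor spectral sequence is generated in filtration one and collapses. So $\pi_*\hat\Lambda$ is torsion-free and exterior on classes $\epsilon$ of degree $1$. Atiyah–Hirzebruch differentials vanish rationally, so each map $S^2\to\Omega^\infty\Sigma\mathfrak g$ extends over $\mathbb{CP}^\infty$. This gives the factors $k[S^1]$.

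*Infinite height.* Take $\hat\Lambda=\Lambda$. For $p=2$ its homotopy is polynomial. For $p$ odd it is free graded-commutative on the admissible Dyer–Lashof monomials satisfying the usual excess condition [BMMS, IX.2.1]. If $\epsilon$ is one of these generators, of degree $2s-1$, then $\beta Q^s\epsilon$ is another one, of even degree. Distinct $\epsilon$ give distinct generators.

Move $\epsilon$ to degree $1$, extend it to an infinite loop map $QS^2\to\Omega^\infty\Sigma\mathfrak g$, and restrict along $J_{p-1}S^2\to\Omega S^3\to QS^2$. The homology of $\Omega J_{p-1}S^2$ is the subalgebra of $H_*(QS^1;\mathbb F_p)$ which is exterior on the fundamental class $\iota$ and polynomial on $\beta Q^1\iota$. This follows from the homology of double loop spaces [CLM] and the $p$-local fibration $J_{p-1}S^2\to\Omega S^3\to\Omega S^{2p+1}$. So the factor $k[\Omega J_{p-1}S^2]$ accounts for $\epsilon$ and $\beta Q^s\epsilon$. Use factors $k[x]$ for the remaining even generators. ♦

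## 2 Outer Points

From now until 3.3, we fix a Zariski open morphism $1\to B$ in a stable context, with fibre $I$. Thus $I\otimes I\simeq I$, and the $B$-modules are the objects annihilated by $I$. These hypotheses are stable under base change. Let $\mathcal J$ be the class of maps $X\to1$, with $X$ compact, which factor through $I$. Since $I\simeq I^{\otimes q}$, each $f\in\mathcal J$ factors through $g^{\otimes q}$ for some $g\in\mathcal J$.

### 2.1 Equations and Burklund's Theorem

**Theorem 2.1** (Burklund [Bu, Thm. 1.5]). *Let $\kappa:K\to1$ be the fibre of the unit of a weak ring. For $q>n$, the cofibre $1/\kappa^{\otimes q}$ is an $E_n$-algebra, with its evident unit.*

**Proposition 2.2.** *There is $h\in\mathcal J$ such that a weak ring $R$ satisfies $I\otimes R=0$ if and only if it kills $h$.*

*Proof.* A pointed object annihilated by $I$ kills $\mathcal J$. Conversely, let a weak ring $R$ kill $\mathcal J$. The equivalence $I\otimes I\otimes R\to I\otimes R$ is then a filtered colimit of null maps $X\otimes I\otimes R\to I\otimes R$. So it is zero on maps from compact objects, and $I\otimes R=0$.

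Write $I$ as a filtered colimit of compact objects, with maps $f_\alpha$ to $1$. The commutative algebra $\operatorname{colim}1/\!/f_\alpha$ kills $\mathcal J$, so it is a $B$-algebra. As $B$ is compact, $1/\!/f$ is a $B$-algebra for some $f\in\mathcal J$.

The object $1/\!/f$ is the colimit over $n$ of the free $E_n$-algebras killing $f$. Indeed, filtering by word length reduces this to the fact that the $E_\infty$-operad is the colimit of the $E_n$-operads. So for each $g\in\mathcal J$ there is an integer $n(g)$ such that every $E_{n(g)}$-algebra killing $f$ kills $g$.

Choose $g\in\mathcal J$ such that $f$ factors through $g^{\otimes2}$. Then choose $h\in\mathcal J$ such that $f$ factors through $h^{\otimes (n(g)+1)}$. Let $R$ be a weak ring killing $h$, and let $\kappa$ be the fibre of its unit. Then $f$ factors through $\kappa^{\otimes q}$ for $q=n(g)+1$.

Whenever $f$ factors through $\kappa^{\otimes q}$ with $q>n(g)$, Theorem 2.1 shows that $1/\kappa^{\otimes q}$ kills $g$. Then $g$ factors through $\kappa^{\otimes q}$, and $f$ factors through $\kappa^{\otimes 2q}$. So $f$ factors through every power of $\kappa$.

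Finally, let $g'\in\mathcal J$ and take $q>n(g')$. Then $1/\kappa^{\otimes q}$ kills $g'$, and hence so does $R$. ♦

We fix such an $h$.

### 2.2 Outer Algebras

**Definition 2.3.** A local commutative algebra $D$ is *outer* if $I\otimes D$ is faithful over $D$. A prime $\mathfrak q$ of a commutative algebra $E$ is *outer* if $E_{\mathfrak q}$ is outer.

**Lemma 2.4.** *Let $E$ be a commutative algebra.*

1. *If $\mathfrak q$ is not outer, there are compact $E$-modules $Z\notin\mathfrak q$ and $W\in\mathfrak q$ with $I\otimes Z\otimes_EE_W=0$. No prime of $supp(Z)\setminus supp(W)$ is then outer.*
2. *Let $\mathcal S$ be a nonempty family of compact $E$-modules, closed under $\otimes$, none of which is annihilated by $I$. Then some outer prime is disjoint from $\mathcal S$.*
3. *Suppose that $E$ is an algebra over a local $D$, and that $Z$ is a compact $E$-module with $I\otimes Z$ faithful over $D$. Then $D$ has an outer local extension $E_{\mathfrak q}$ with $Z\notin\mathfrak q$.*

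*Proof.* (1) For some $Z\notin\mathfrak q$, the algebra $End_E(Z)\otimes_EE_{\mathfrak q}$ kills $h$. So does $End_E(Z)\otimes_EE_W$ for some $W\in\mathfrak q$. Apply 2.2.

(2) Suppose not. The constructible topology is compact. So there is $Z\in\mathcal S$ whose support is covered by finitely many sets $supp(Z_i)\setminus supp(W_i)$ as in (1). List all the $Z_i$ and $W_i$ as $M_1,\dots,M_a$. Then $Z$ is a finite extension of the objects
$$Z\otimes\bigotimes_{j\in J}\Gamma_{M_j}\otimes\bigotimes_{j\notin J}E_{M_j},\qquad J\subset\{1,\dots,a\}.$$
If, for some $i$, the set $J$ contains the index of $Z_i$ but not that of $W_i$, this object is annihilated by $I$. Otherwise the support of $Z\otimes\bigotimes_{j\in J}M_j$ lies in $\bigcup_{j\notin J}supp(M_j)$, and the object is zero. Hence $I\otimes Z=0$, a contradiction.

(3) Apply (2) to the modules $Y\otimes_DZ^{\otimes j}$, with $Y\neq0$ compact over $D$ and $j\geq 1$. ♦

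In the rest of this section, $D$ is an outer $E_\infty$-ring, and $p$ is a prime number at which it is local.

### 2.3 Polynomial Algebras

**Lemma 2.5.** *Let $P$ be a compact $D$-module with an endomorphism $\beta$. There is an outer local extension $D_1$ of $D$ such that every eigenvalue of $P$ in a local extension of $D_1$ has the same residue class as an element of $\pi_0D_1$.*

*Proof.* By 1.5(1), we can choose an outer local extension $D_1$ in which the number of residue classes of eigenvalues is maximal. Let $\mu_1,\dots,\mu_a$ represent these classes. Put $\chi=\prod(x-\mu_i)$ and $L=(P\otimes D_1)[\chi(\beta)^{-1}]$.

Suppose that $L$ is faithful. By 1.5(2), so is $I\otimes L$. Apply 2.4(3) to the compact module $L$ over $D_1[x][\chi^{-1}]$. We obtain an outer local extension in which $x$ is an eigenvalue and $\chi(x)$ is a unit. This contradicts maximality.

So $\chi(\beta)\otimes Y$ is nilpotent for some nonzero compact $D_1$-module $Y$. Let $\mu$ be an eigenvalue in a local extension. Then $\chi(\mu)$ acts nilpotently on the nonzero module $Y\otimes P/(\beta-\mu)$. Hence some $\mu-\mu_i$ is not a unit. ♦

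**Proposition 2.6.** *Suppose that $\pi_0D$ has infinite residue field. If a compact $D[x_1,\dots,x_b]$-module $N$ is faithful over $D$, then $I\otimes N\ne0$.*

*Proof.* The support of $N$ contains a prime whose localization is a local extension of $D$. It suffices to show that every such prime is outer. By induction we may assume $b=1$.

Let $D'=D[x]_{\mathfrak q}$ be a local extension of $D$, and suppose that it is not outer. Take $Z$ and $W$ as in 2.4(1). The image $\xi\in\pi_0D'$ of $x$ is an eigenvalue of $Z$ and not of $W$. We look for an element $\lambda$ with these two properties in an *outer* local extension $D_1$ of $D$.

By 1.6 and 1.5(1), applied over $D'$, the eigenvalues of $W$ lie in finitely many residue classes. So some $c\in\pi_0D$ is not an eigenvalue of $W$. If $c$ is an eigenvalue of $Z$, take $D_1=D$ and $\lambda=c$. Otherwise apply 1.6 to $Z$, and let $D_1$ be given by 2.5 for the resulting pair $(P,\beta)$. In a common local extension of $D_1$ and $D'$, the element $\xi$ has the residue class of some $\lambda\in\pi_0D_1$. This $\lambda$ has both properties.

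Now work over $D_1$. The module $Z_\lambda$ is annihilated by $W$, because $W_\lambda=0$. It is therefore unchanged by tensoring with $D_1[x]_W$, and so $I\otimes Z_\lambda=0$. But $Z_\lambda$ is nonzero and compact over the outer ring $D_1$, a contradiction. ♦

### 2.4 Attaching One Cell

**Definition 2.7.** An *even complex* is a pointed $D$-module $C$ with a filtration $D=C_0\to\dots\to C_r=C$ such that $C_i/C_{i-1}\simeq\Sigma^{n_i}D$. We require the $n_i$ to be even if $p$ is odd, and impose no condition if $p=2$. Put $n_0=0$. The complex is *split* if there is a nonzero commutative $D$-algebra $E$ with $E\otimes C\simeq\bigoplus_{i=0}^r\Sigma^{n_i}E$ as $E$-modules.

**Lemma 2.8.** *Let $R$ be a filtered colimit of pointed modules $R_\alpha\otimes C_\alpha$, where the $R_\alpha$ are nonzero compact weak rings and the $C_\alpha$ are split even complexes. Then $I\otimes R$ is faithful.*

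*Proof.* The hypothesis is preserved by tensoring with $End(Y)$ for $Y\ne0$ compact. So it suffices to rule out $I\otimes R=0$.

Suppose that $I\otimes R=0$, and choose $g:X\to D$ in $\mathcal J$ such that $h$ factors through $g^{\otimes2}$. Then some $R_\alpha\otimes C_\alpha$ kills $g$. Let $\kappa:K\to D$ be the fibre of $D\to C_\alpha$. The composite $X\to D\to R_\alpha$ lifts to $R_\alpha\otimes K$.

Let $T$ be the free associative algebra killing $\kappa^{\otimes2}$. The tensor square of the lift shows that the weak ring $R_\alpha^{\otimes2}\otimes T$ kills $h$. By 2.2, $I\otimes R_\alpha^{\otimes2}\otimes T=0$. Theorem A.1 of the appendix gives a compact $Z\ne0$ with $I\otimes R_\alpha^{\otimes 2}\otimes Z=0$. This is impossible, as $D$ is outer. ♦

**Lemma 2.9.** *There are a coefficient pair $(k,V)$ and an outer local extension $D_1$ of $D$ which is a $k$-algebra, satisfies $V\otimes D_1\ne0$, and has infinite residue field.*

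*Proof.* By the nilpotence theorem [DHS], $D\otimes MU\ne0$. This ring splits the skeleta of $MU$, so $I\otimes D\otimes MU$ is faithful by 2.8.

Let $n=\sup\{j:D\otimes V_j\ne0\}$, and let $(k,V)$ have height $n$. We claim that $I\otimes D\otimes k$ is faithful. For $n=0$ this is clear, since $D$ is rational. For $n>0$ we use the standard equalities of Bousfield classes (see [R1, §2])
$$\langle MU_{(p)}\rangle=\langle E(j)\rangle\vee\langle P(j+1)\rangle,\qquad\langle P(j)\rangle=\langle MU\otimes V_j\rangle .$$

If $n<\infty$, then $D\otimes P(n+1)=0$ and $\langle k\rangle=\langle E(n)\rangle$. The claim follows.

If $n=\infty$, suppose that $I\otimes Y\otimes H\mathbb F_p=0$ with $Y\ne0$ compact. We have $H\mathbb F_p=\operatorname{colim}P(j)$, and each $P(j)$ has a unital multiplication [St2]. So one of the weak rings $End(Y)\otimes P(j)$ kills $h$. By 2.2, $I\otimes Y\otimes V_j\otimes MU=0$. But $Y\otimes V_j\ne0$ by locality, a contradiction.

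Now apply 2.4(3) to $E=Z=D\otimes k$. The residue field of the resulting extension contains $\mathbb Q$ if $n=0$, and $\overline{\mathbb F}_p$ otherwise. ♦

**Proposition 2.10.** *Let $t\in\pi_jD$. If a compact $D/\!/t$-module $Z$ is faithful over $D$, then $I\otimes Z\ne0$.*

*Proof.* By 1.3(1), we may replace $D$ by any outer local extension. So we assume that $D$ is as in 2.9. Note that $D/\!/t$ is faithful, since $Z$ is.

*Step 1: reduction to $t=0$.* The class $t$ defines a map $\Lambda=Sym_k(\Sigma^jk)\to D$. The map $D\to D\otimes_\Lambda\hat\Lambda$ is an equivalence after tensoring with $V$. By 2.4(3), we may therefore assume that $\Lambda\to D$ extends to $\hat\Lambda$. Put $R=D\otimes_{\hat\Lambda}k$. This commutative algebra kills $t$. It is nonzero, since $V\otimes R\simeq V\otimes D/\!/t$.

Use the decomposition of 1.8. The homotopy modules of the objects $\hat\Lambda\otimes_{\Lambda_i}k$ are Tor-independent over $\pi_*\hat\Lambda$. So $k$ is the colimit of the finite tensor products of these pointed $\hat\Lambda$-modules. Hence $R$ is the colimit of the finite tensor products of the pointed modules $D\otimes_{\Lambda_i}k$. These are of two types.

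- If $\Lambda_i=k[\Omega T]$, the skeleta of $T$ exhibit $D\otimes_{\Lambda_i}k$ as a colimit of even complexes. These are defined over $\hat\Lambda$ and split over the even ring $k$. So $R$ splits them.
- If $\Lambda_i=k[x]$, we get $D/x$. This module is nonzero and is split by $R$, because $x$ vanishes in $R$. For $p=2$ it is an even complex. For $p$ odd it is a weak ring. Indeed, $\Sigma_2$ acts by the sign on the top cell of $(D/x)^{\otimes2}$, so the unit identifies $D/x$ with the symmetric summand.

Tensor products of even complexes split by $R$ are again of this kind. Thus 2.8 applies, and $I\otimes R$ is faithful. By 2.4(3), $t$ vanishes in an outer local extension.

*Step 2: the case $t=0$.* Now $D/\!/t=D\otimes_k\Lambda$, where this time $\Lambda=Sym_k(\Sigma^{j+1}k)$. The faithful $D$-module $V\otimes Z\simeq V\otimes Z\otimes_\Lambda\hat\Lambda$ is a compact module over $D\otimes_k\hat\Lambda$. It is therefore extended from a compact module $N$ over some $D\otimes_k\Lambda_1\otimes\dots\otimes\Lambda_a$.

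The remaining factors are free over $k$. So, as a $D$-module, $V\otimes Z$ is a nonempty sum of shifts of $N$. In particular $N$ is faithful. By 1.8, $N$ is compact over a polynomial algebra $D[x_1,\dots,x_b]$. Proposition 2.6 gives $I\otimes N\ne0$, and hence $I\otimes Z\ne0$. ♦

## 3 Classification of Zariski Open Objects

### 3.1 Affine Zariski Open Subobjects

**Proposition 3.1.** *Let $D$ be an outer $E_\infty$-ring, $X$ a finite cell $D$-module, and $f:X\to D$ a map. If $D/\!/f$ is faithful, then $I\otimes D/\!/f\ne0$.*

*Proof.* We use induction on the number of cells, for all $D$ at once. The case $X=0$ is clear.

Let $t$ be the restriction of $f$ to the first cell $X_1$, and put $E=D/\!/t$. The canonical nullhomotopy of $t$ gives a map $f':X/X_1\to E$ with $E/\!/f'\simeq D/\!/f$. Let $\mathcal S$ be the family attached to $f'$ by 1.4.

Since $D/\!/f$ is faithful, some algebra $D'$ over it is a local extension of $D$. Then $D'$ is a retract of $D'/\!/f'$. By 1.4, no member of $\mathcal S$ vanishes over $D'$. It follows that the modules $Y\otimes_DZ$, with $Z\in\mathcal S$ and $Y\ne0$ compact, are faithful over $D$. By 2.10, none of them is annihilated by $I$.

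Lemma 2.4(2) now gives an outer local extension $D''=E_{\mathfrak q}$ of $D$ over which no member of $\mathcal S$ vanishes. By 1.4, $D''/\!/f'$ is faithful over $D''$. By induction it is not annihilated by $I$. As it is an algebra over $D/\!/f$, the result follows. ♦

**Corollary 3.2.** *Let $D$ be a local algebra in a stable context with an atlas. Exactly one of $I\otimes D$ and $B\otimes D$ is faithful.*

*Proof.* If $I\otimes Y=0$ and $B\otimes Y'=0$, then $Y\otimes Y'=0$. So at least one is faithful.

Suppose that both are. Let $E$ be the algebra of the atlas. Since $E\otimes-$ is conservative, 2.4(3) and 1.3(1) allow us to assume that $D$ is an $E$-algebra, hence an $E_\infty$-ring. The source of $h$ is now a summand of a finite cell module. Extend $h$ by zero to a map $f$ on this module.

The algebra $D/\!/f$ maps to $B\otimes D$, so it is faithful. By 2.2 it is annihilated by $I$. This contradicts 3.1. ♦

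**Theorem 3.3.** *Let $A$ be a commutative algebra in a stable context with an atlas. A morphism $A\to B$ is Zariski open if and only if $B\simeq A_M$ for a compact $A$-module $M$.*

*Proof.* We may assume $A=1$. The space of algebra maps $1_M\to E$ is contractible if the unit of $E\otimes End(M)$ is null, and is empty otherwise. This condition commutes with filtered colimits, so $1_M$ is Zariski open.

Conversely, let $B$ be Zariski open. Let $O$ be the set of outer primes, and $U$ the set of primes $\mathfrak p$ for which $B\otimes1_{\mathfrak p}$ is faithful. By 3.2 these sets partition $Spc(\mathcal C)$.

By 2.4(1), $U$ is open in the constructible topology. So is $O$: if the ring $B\otimes End(Z)\otimes1_{\mathfrak p}$ vanishes, then $B\otimes End(Z)\otimes1_W$ vanishes for some $W\in\mathfrak p$. Hence $U$ and $O$ are constructible. Moreover:

(a) if $supp(Z)\setminus supp(W)\subset U$, then $I\otimes Z\otimes1_W=0$;

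(b) if $supp(Z)\setminus supp(W)\subset O$, then $B\otimes Z\otimes1_W=0$.

Statement (a) is 2.4(2) for $E=1_W$. For (b), a prime in the support of this compact $B\otimes1_W$-module would map to a point of $U$ in $supp(Z)\setminus supp(W)$.

We show that $U$ is stable under generization. Suppose that $\mathfrak p\in O$ specializes to $\mathfrak q\in U$. By Zorn's lemma and constructibility, we may take $\mathfrak q$ as generic as possible in $\overline{\{\mathfrak p\}}\cap U$. We may then specialize $\mathfrak p$ as far as possible among the generizations of $\mathfrak q$ in $O$. Now no point lies strictly between $\mathfrak p$ and $\mathfrak q$. After localizing at $\mathfrak q$, the unit is local and $\overline{\{\mathfrak p\}}=\{\mathfrak p,\mathfrak q\}$.

As $\mathfrak q\notin O$, there is a compact $Z\ne0$ with $I\otimes Z=0$. Its support contains $\mathfrak q$ and not $\mathfrak p$. The sets $supp(Y)$, for $Y\notin\mathfrak p$, have intersection $\{\mathfrak p,\mathfrak q\}$. This is disjoint from the constructible set $U\setminus supp(Z)$. So $supp(Y)\setminus supp(Z)\subset O$ for some $Y\notin\mathfrak p$.

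By (b), $B$ annihilates $Y\otimes1_Z$. On the other hand $Y\otimes\Gamma_Z$ is a $B$-module. The connecting map $Y\otimes1_Z\to\Sigma Y\otimes\Gamma_Z$ is therefore null, and $Y\otimes1_Z$ is a retract of $Y$. It is compact, nonzero at $\mathfrak p$, and annihilated by $Z$. This contradicts locality.

Thus $U$ is a quasi-compact open subset, and $O=supp(M)$ for some compact $M$. By (a) and (b), $I\otimes1_M=0$ and $B\otimes M=0$. Hence $B\simeq B\otimes1_M\simeq1_M$. ♦

### 3.2 The Zariski Locale

A family of Zariski open morphisms is a *covering* if the base change functors of some finite subfamily are jointly conservative [TVe1, Def. 2.1.1]. The *Zariski locale* of $Spec(A)$ consists of the sieves of affine Zariski open subobjects which are closed under coverings.

**Theorem 3.4.** *Let $A$ be a commutative algebra in a stable context with an atlas. The affine Zariski open subobjects of $Spec(A)$ correspond to the quasi-compact open subsets of $Spc(A\text{-mod})$, and coverings correspond to open coverings. The Zariski locale of $Spec(A)$ is the locale of this space.*

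*Proof.* There is a map of $A$-algebras $A_M\to A_{M'}$ exactly when $supp(M)\subset supp(M')$. With 3.3, this identifies the two posets.

A finite family $A_{M_i}$ is jointly conservative exactly when $\bigotimes M_i=0$. Indeed, each $A_{M_i}$ annihilates $\bigotimes M_i$, and if this product vanishes then so does $\bigotimes\Gamma_{M_i}$. The same holds over each $A_M$, so the coverings agree.

Finally, the open subsets of a spectral space correspond to the ideals of its lattice of quasi-compact open subsets. ♦

### 3.3 Examples of Contexts

Spectra and graded spectra have an atlas. So do genuine $G$-spectra for a finite group $G$, through the product of the geometric fixed point functors. Theorems 3.3 and 3.4 apply to all commutative algebras in these categories.

**Proposition 3.5.** *The Zariski open algebras over $\mathbb S_{(p)}$ are $0$, $\mathbb S_{(p)}$ and the $L_n^f\mathbb S$ for $n\ge0$. The commutative $\mathbb S_{(p)}$-algebra $L_n\mathbb S$ is finitely presented if and only if $n\le1$.*

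*Proof.* The first statement follows from 3.3 and the thick subcategory theorem [HS]. The algebras $L_n\mathbb S$ and $L_n^f\mathbb S$ annihilate the same finite spectra. So $L_n\mathbb S$ is finitely presented exactly when they coincide. They do for $n\le1$, by the theorems of Mahowald and Miller, and they do not for $n\ge2$ [BHLS]. ♦

The last example shows that the atlas cannot be dropped.

**Theorem 3.6.** *There is a $\mathbb C$-linear stable context with a Zariski open morphism $1\to B$ which is not an equivalence, and such that $B\otimes Z\ne0$ for every compact $Z\ne0$.*

*Proof.* Fix $t\in\mathbb C\setminus\mathbb Z$, and let $X$ be the generator of Deligne's category $Rep(GL_t)$. This category is semisimple. Its simple objects $X_{\lambda,\mu}$ are indexed by pairs of partitions, and $S_\lambda X\otimes S_\mu X^\vee$ is the sum of $X_{\lambda,\mu}$ and of simple objects of smaller size $|\lambda|+|\mu|$ [De, §10].

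In graded ind-objects, let $S=Sym(X^\vee)\otimes Sym(X)$, with $S_{a,b}=Sym^aX^\vee\otimes Sym^bX$ in weight $a-b$. Let $q:1\to S_{1,1}$ be the coevaluation. Put
$$S^{(j)}=\bigoplus_{2b-a=j}S_{a,b},\qquad R=S^{(0)},\qquad B=S/(q-1)=\operatorname{colim}\big(S^{(0)}\xrightarrow{q}S^{(1)}\xrightarrow{q}\cdots\big).$$
The algebra $R$ lies in nonnegative weights and equals $1$ in weight zero. Our context is the derived category of graded $R$-modules.

*The morphism $R\to B$ is Zariski open.* Let $J\subset R$ be the ideal generated by $qX^\vee\subset S_{2,1}$, and let $v:R\to R\otimes X$ be the corresponding section. The kernel and cokernel of $q^j:R\to S^{(j)}$ are killed by $J^j$, since $S_{j,0}S^{(j)}\subset R$. So the fibre $I$ of $R\to B$ is built from $R/J$-modules.

Let $E$ be a commutative algebra in our context over which $v$ is split injective. Over $E\otimes_RR/J$ the map $v$ is also zero, so this algebra vanishes. Hence $I\otimes_RE=0$. Over $B$, the map $X\to B$ splits $v$, because $q^2=1$. Thus $B$ is idempotent, and $E$ is a $B$-algebra exactly when $v$ splits over $E$. This condition commutes with filtered colimits, so $B$ is finitely presented. The morphism is not an equivalence, since $B\otimes_RR/J=0$ and $R/J\neq0$.

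*No compact object is annihilated.* Let $X'$ be the generator of $Rep(GL_{t-1})$, and write $(n)$ for the shift of weight by $n$. There is a tensor functor $\rho$ on graded objects which commutes with these shifts and satisfies $\rho X=1(1)\oplus X'$. It sends the generators $X^\vee(1)$ and $X(-1)$ of $S$ to $1\oplus X'^\vee(1)$ and $1\oplus X'(-1)$. The projections onto $1$ define an algebra map $\rho B\to1$. So it suffices to show that $\Phi(Z)=\rho Z\otimes_{\rho R}1$ is nonzero for every compact $Z\ne0$.

Removing the lowest weight repeatedly gives a finite filtration of $Z$ with pieces $R\otimes Z_n(n)$. Here the integers $n$ are distinct, and each $Z_n$ is a bounded complex over $Rep(GL_t)$. So $\Phi(Z)$ has a filtration with pieces $\rho(Z_n)(n)$.

Choose $X_{\lambda,\mu}$ of maximal size in the homology of the $Z_n$, occurring in $Z_{n_0}$. The image under $\rho$ of a simple object $X_{\lambda',\mu'}$ is the sum of $X'_{\lambda',\mu'}$, in weight zero, and of simple objects of smaller size. Therefore $X'_{\lambda,\mu}(n_0)$ occurs in the homology of exactly one piece of the filtration. Hence $\Phi(Z)\ne0$. ♦

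## Appendix – A Vanishing Line

We need one fact from representation theory. Let $L$ be an $\mathbb F_p$-vector space of dimension $r+1$, and let $U\subset GL(L)$ be the unitriangular group scheme, with Frobenius kernels $U_\nu$.

$(*)$ *For each $\nu\geq1$, there are $m$ and a finitely generated projective $\mathbb Z_{(p)}\Sigma_m$-module $Q$ such that $Q\circ L^{\otimes m}$ is nonzero and injective over $U_\nu$.*

To see this, take the Steinberg module of highest weight $\lambda=(p^\nu-1)(r,\dots,1,0)$. It is a tilting module. It is injective over the $\nu$-th Frobenius kernel of $SL(L)$, and hence over $U_\nu$ [J, II.3.18, II.10.2]. The tilting module of a $p$-regular partition $\lambda$ is a summand of $L^{\otimes|\lambda|}$, cut out by an idempotent of $\mathbb F_p\Sigma_{|\lambda|}$ [BK]. The corresponding projective module lifts to $\mathbb Z_{(p)}$, because $\mathbb Q$ is a splitting field of the symmetric group [CR, §30].

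**Theorem A.1.** *Let $D$ be a $p$-local $E_\infty$-ring and $C$ a split even complex over $D$. Let $\kappa:K\to D$ be the fibre of $D\to C$, and let $T$ be the free associative $D$-algebra killing $\kappa^{\otimes2}$. There is a compact $D$-module $Z\ne0$ such that $N\otimes T=0$ implies $N\otimes Z=0$.*

*Proof.* We use the notation of 2.7, and may assume $r\ge1$. Choose $\nu$ with $p^\nu\ge2r$, take $Q$ as in $(*)$, and put $Z=Q\circ C^{\otimes m}$.

If $E$ splits $C$, then $E\otimes Z\simeq E\otimes \big(Q\circ(\bigvee S^{n_i}_{(p)})^{\otimes m}\big)$. The second factor is a nonzero retract of a finite wedge of $p$-local spheres, so it is itself such a wedge. Hence $Z\ne0$.

Let $K'$ be the fibre of $D\to T$. We prove that $K'^{\otimes s}\otimes Z\to Z$ is null for some $s$. This suffices, since the map becomes an equivalence after tensoring with any $N$ annihilated by $T$.

*The universal example.* Work with $\mathbb Z^r$-graded $p$-local spectra. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis, and put $\varepsilon_0=0$. For a weight $\gamma=\sum\gamma_i\varepsilon_i$, define its *height* $|\gamma|=\sum i\gamma_i$, and put $n(\gamma)=\sum n_i\gamma_i$. Let $S^\gamma$ be the sphere of dimension $n(\gamma)$ placed in weight $\gamma$. A class of degree $j$ and weight $\gamma$ has *reduced degree* $j-n(\gamma)$.

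Start from $F_0=C_0=\mathbb S_{(p)}$, and put
$$F_i=Sym_{F_{i-1}}(C_{i-1}^\vee\otimes\Sigma^{-1}S^{\varepsilon_i}).$$
Let $C_i$ be the cofibre of the tautological map $\Sigma^{-1}S^{\varepsilon_i}\otimes F_i\to C_{i-1}\otimes_{F_{i-1}} F_i$, and put $F=F_r$. The given complex is the base change of $C_r$ along a map of ungraded $E_\infty$-rings $F\to D$. So it suffices to prove the assertion over $F$, where we keep the names $C,K,T,K',Z$.

The generators of $F$ have weights $\varepsilon_i-\varepsilon_j$ with $j<i$, which have positive height. Hence a compact $F$-module has heights bounded below, and each of its weight pieces is a bounded below spectrum of finite type.

*The vanishing line.* Put $Y=Z\otimes_FZ^\vee$. We claim that there is a constant $c\geq0$ such that
$$Y_\gamma\ \text{ is }\ \big(n(\gamma)-|\gamma|/2r-c\big)\text{-connective whenever }|\gamma|\ge0 .$$
By the finiteness just noted, this can be checked on mod $p$ homology.

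Let $H=\pi_*(\mathbb F_p\otimes_{F\otimes\mathbb F_p}\mathbb F_p)$ and $L=\pi_*(C\otimes_F\mathbb F_p)$. The algebra $\mathbb F_p\otimes_{F\otimes\mathbb F_p}\mathbb F_p$ corepresents the automorphisms of the split filtered complex which are the identity on the graded pieces. It is therefore the free $E_\infty$-algebra over $\mathbb F_p$ on the matrix coefficients $\sigma_{ji}$, $j<i$, which have reduced degree $0$. So $H$ lies in reduced degrees $\ge0$. By the parity condition on the $n_i$, its part of reduced degree $0$ is $\mathbb F_p[\sigma_{ji}]=\mathcal O(U)$, and $L$ is the standard representation of $U$.

Put $W=End(Q\circ L^{\otimes m})$, and choose $c\geq0$ such that $W$ lies in heights $\ge-c$. There is a descent spectral sequence
$$Cotor_H(\mathbb F_p,W)\Rightarrow H_*(Y;\mathbb F_p).$$
It converges in each weight, because the $q$-th tensor power of the augmentation ideal of $F\otimes\mathbb F_p$ lies in heights $\ge q$.

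Put $H^+=H\otimes_{\mathcal O(U)}\mathbb F_p$. The Cartan–Eilenberg spectral sequence [R2, A1.3.14] computes the initial term above from the groups
$$H^a(U,M^b),\qquad M^b=Cotor^b_{H^+}(\mathbb F_p,\mathbb F_p)\otimes W .$$
The augmentation ideal of $H^+$ lies in positive reduced degrees. So $M^b$ lies in reduced degrees $\ge b$, and $H^a(U,M^b)$ contributes to $H_*(Y;\mathbb F_p)$ in reduced degrees $\ge-a$.

By $(*)$, $M^b$ is injective over $U_\nu$. Hence $H^a(U,M^b)=H^a(U/U_\nu,(M^b)^{U_\nu})$. The augmentation ideal of $\mathcal O(U/U_\nu)$ is generated by the $\sigma_{ji}^{p^\nu}$, so it lies in heights $\ge p^\nu$. The reduced cobar complex then shows that $H^a(U,M^b)$ lies in heights $\ge ap^\nu-c$. In weight $\gamma$ this gives $a\le(|\gamma|+c)/p^\nu$, which proves the claim.

*Conclusion.* The $F$-module $K$ has cells $\Sigma^{-1}S^{\varepsilon_i}$, for $1\le i\le r$. The word length filtration of $T$ has quotients $(\Sigma K\otimes K)^{\otimes j}$. Hence $K'^{\otimes s}$ is a sequential colimit of finite cell modules, with cells
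$$\Sigma^{-j-s}S^\gamma,\qquad 0\le|\gamma|\le2rj .$$
By the claim, the spectrum of maps from each such cell to $Y$ is $(s-c)$-connective. The spectrum of maps $K'^{\otimes s}\to Y$ is therefore $(s-c-1)$-connective. For $s\ge c+2$ every such map is null. In particular, so is the adjoint of $K'^{\otimes s}\otimes Z\to Z$. ♦

## References

[ABCSS] K. Aoki, T. Barthel, A. Chedalavada, T. Schlank, G. Stevenson – Higher Zariski geometry – arXiv:2508.11621.

[Ba] P. Balmer – The spectrum of prime ideals in tensor triangulated categories – *J. Reine Angew. Math.* 588 (2005).

[BF] P. Balmer, G. Favi – Generalized tensor idempotents and the telescope conjecture – *Proc. London Math. Soc.* 102 (2011).

[BHLS] R. Burklund, J. Hahn, I. Levy, T. Schlank – K-theoretic counterexamples to Ravenel's telescope conjecture – arXiv:2310.17459.

[BHR] T. Barthel, L. Hyslop, M. Ramzi – Geometric points in tensor triangular geometry – arXiv:2603.25664.

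[BK] J. Brundan, A. Kleshchev – Modular Littlewood–Richardson coefficients – *Math. Z.* 232 (1999).

[BMMS] R. Bruner, J. P. May, J. McClure, M. Steinberger – $H_\infty$ ring spectra and their applications – *Lecture Notes in Math.* 1176.

[BS] P. Balmer, B. Sanders – The Tate intermediate value theorem – preprint, 2025.

[BSY] R. Burklund, T. Schlank, A. Yuan – The chromatic Nullstellensatz – arXiv:2207.09929.

[Bu] R. Burklund – Multiplicative structures on Moore spectra – arXiv:2203.14787.

[CLM] F. Cohen, T. Lada, J. P. May – The homology of iterated loop spaces – *Lecture Notes in Math.* 533.

[CR] C. Curtis, I. Reiner – Methods of representation theory I – Wiley, 1981.

[De] P. Deligne – La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel – in *Algebraic groups and homogeneous spaces*, Tata Institute, 2007.

[DHS] E. Devinatz, M. Hopkins, J. Smith – Nilpotence and stable homotopy theory I – *Ann. of Math.* 128 (1988).

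[HS] M. Hopkins, J. Smith – Nilpotence and stable homotopy theory II – *Ann. of Math.* 148 (1998).

[Hy] L. Hyslop – A nilpotence theorem for rational rigid 2-rings of moderate growth – arXiv:2605.24637.

[ISF] Integral Schur-finiteness and the Nerves-of-Steel Conjecture – arXiv:2612.47015.

[J] J. C. Jantzen – Representations of algebraic groups – 2nd edition, Amer. Math. Soc., 2003.

[Ke] B. Keller – A remark on the generalized smashing conjecture – *Manuscripta Math.* 84 (1994).

[Ma] F. Marty – Relative Zariski open objects – arXiv preprint, December 2007.

[MNN] A. Mathew, N. Naumann, J. Noel – Nilpotence and descent in equivariant stable homotopy theory – *Adv. Math.* 305 (2017).

[R1] D. Ravenel – Localization with respect to certain periodic homology theories – *Amer. J. Math.* 106 (1984).

[R2] D. Ravenel – Complex cobordism and stable homotopy groups of spheres – Academic Press, 1986.

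[St1] N. Strickland – Morava $E$-theory of symmetric groups – *Topology* 37 (1998).

[St2] N. Strickland – Products on $MU$-modules – *Trans. Amer. Math. Soc.* 351 (1999).

[TVa] B. Toën, M. Vaquié – Au-dessous de Spec $\mathbb Z$ – *J. K-Theory* 3 (2009).

[TVe1] B. Toën, G. Vezzosi – "Brave new" algebraic geometry and global derived moduli spaces of ring spectra – arXiv:math/0309145.

[TVe2] B. Toën, G. Vezzosi – Homotopical algebraic geometry II: geometric stacks and applications – arXiv:math/0404373.
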